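# The Cappell–Lee–Miller gluing theorem at the critical rate of decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small eigenvalues, and their eigenspaces, of a self-adjoint elliptic operator on a manifold with a long neck. The operator may have any order and any real indicial roots, and its coefficients may converge as slowly as $t^{-d}$, where $d$ is the largest order of a real root. The answer is given by two Hermitian forms on a fixed finite dimensional space.

For Dirac operators we find the exact thresholds. The Cappell–Lee–Miller theorem keeps its classical form precisely for the integrable rates of decay. A version depending on the neck length holds for perturbations bounded by $c/t$ with $c<1/2$, and for Coulomb perturbations of any strength. Under the bound $1/(2t)$ alone the number of small eigenvalues can be unbounded.

## Introduction

Let $M_1(\infty)$ and $M_2(\infty)$ be Riemannian manifolds, compact apart from cylindrical ends $[0,\infty)\times N$ and $(-\infty,0]\times N$, with $N$ closed. They carry Hermitian bundles which over the ends are pulled back from one bundle on $N$. Let $P_i$ be formally self-adjoint elliptic operators of order $m$, with smooth coefficients, such that over the ends
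$$P_i=P_0+B_i .$$
Here $P_0$ is a translation invariant, formally self-adjoint elliptic operator on $\mathbb R\times N$, and $B_i$ has order at most $m$.

A number $\xi\in\mathbb C$ is a *root* if $P_0$ annihilates some $e^{i\xi s}p$, with $p$ a nonzero section over $N$. Fix $\gamma>0$ such that no root satisfies $0<|\mathrm{Im}\,\xi|<\gamma$. Let $\mathcal H$ be the finite dimensional space of solutions of $P_0h=0$ of the form $\sum_j e^{i\xi_js}p_j(s)$, with $\xi_j$ real and $p_j$ polynomial in $s$. We assume $\mathcal H\ne0$ and let $d-1$ be the largest degree that occurs.

By the *Dirac case* we mean that the $B_i$ are endomorphisms and $P_0=J(\partial_s-D)$, where $D$ is a self-adjoint Dirac-type operator, $J^*=-J=J^{-1}$ and $JD=-DJ$. Then $\mathcal H=\ker D$, $d=1$, and we take for $\gamma$ the first positive eigenvalue of $D$.

Write $|B_i|$ for the pointwise norm of $B_i$ acting on $m$-jets. We assume
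$$|B_i|\le C\varepsilon(|t|),\qquad \varepsilon(t)=O(t^{-d}),$$
where $\varepsilon>0$ is nonincreasing and $e^{\delta t}\varepsilon(t)$ is nondecreasing for some $\delta\in(0,\gamma)$. The last condition is arranged by passing to $\sup_{\tau\le t}e^{-\delta(t-\tau)}\varepsilon(\tau)$, which preserves integrability and the bound $O(t^{-d})$. We further assume that each $P_i$ satisfies one of two conditions.

* **(A)** $\limsup |t|^d|B_i|<\kappa$. Here $\kappa>0$ is a constant depending only on $P_0$ and $\delta$. In the Dirac case $\kappa=1/2$.
* **(B)** The Hardy inequality $\||t|^{\nu-d}u\|\le C\||t|^\nu P_iu\|$ holds for all $u\in C_0^\infty$ supported sufficiently far along the end. Here $\nu=0$, except that any $\nu\in[0,1]$ is allowed when $d=1$.

Put $M_1(r)=\{t\le r\}$ and $M_2(r)=\{t\ge-r\}$, and join them along their boundaries to get a closed manifold $M(r)$. Its neck is $[-r,r]\times N$, with coordinate $s=t-r$ on the first half and $s=t+r$ on the second. Let $\mathcal P_r$ be any formally self-adjoint operator which equals $P_1$ for $s\le-2$, equals $P_2$ for $s\ge2$, and differs from $P_0$ in between by an operator of order at most $m$ with coefficients $O(\varepsilon(r))$. Up to a shift of $r$, this includes the gluing used in [Ni]. List the eigenvalues of $\mathcal P_r$ so that $|\lambda_1|\le|\lambda_2|\le\cdots$.

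**Main Problem.** *Describe the eigenvalues of size $o(r^{-d})$, and their eigenvectors, in terms of solutions on the two halves.*

We need some more notation. A section is *tempered* if it lies in $e^{\alpha|t|}H^m$ for every $\alpha>0$. Let $K_i$ be the space of tempered solutions of $P_ik=0$. Under (A) put $W_i=K_i$. Under (B) put
$$Z_i=\{z\in K_i:(1+|t|)^{-\nu}z\in L^2\},\qquad W_i=\{k\text{ tempered}:P_ik\in Z_i\}.$$
The space $W=W_1\oplus W_2$ is finite dimensional and independent of $r$. We regard $v=(k_1,k_2)\in W$ as the section equal to $k_i$ on $M_i(r)$. For large $r$ this embeds $W$ in $L^2(M(r))$, and we use the induced norm.

Fix a smooth nonincreasing $\chi(s)$, equal to $1$ for $s\le-1$ and to $0$ for $s\ge1$. The Green form
$$\omega(u,u')=\langle[P_0,\chi]u,u'\rangle$$
is skew-Hermitian, and nondegenerate on $\mathcal H$. The *trace* of a section $u$ defined near $s=0$ is the element $Tu\in\mathcal H$ with $\omega(Tu,g)=\omega(u,g)$ for all $g\in\mathcal H$. On $\mathcal H$ we use the two norms
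$$\|h\|_r=\|h\|_{L^2([-r,r]\times N)},\qquad |h|^*_r=\sup_{g\in\mathcal H\setminus0}\frac{|\omega(h,g)|}{\|g\|_r}.$$
In the Dirac case $Tu$ is the average, with density $-\chi'$, of the component of $u$ in $\ker D$, and $|h|_r^*=(2r)^{-1/2}\|h\|_{L^2(N)}$.

Define the *difference map* $\Delta_rv=Tk_1-Tk_2$, and two Hermitian forms on $W$:
$$q_r(v)^2=(|\Delta_rv|^*_r)^2+\|P_1k_1\|^2_{M_1(r)}+\|P_2k_2\|^2_{M_2(r)},$$
$$b_r(v)=\mathrm{Re}\big(\omega(Tk_1,Tk_2)+\langle\chi P_1k_1,k_1\rangle+\langle(1-\chi)P_2k_2,k_2\rangle\big).$$
Under (A) only the first term of each survives.

The *singular values* of $q_r$ are the square roots of the eigenvalues of $q_r^2$, in increasing order. Let $\sigma_j$ be the minimum of $r^{-d}$ and the $j$-th singular value, and put $\sigma_j=r^{-d}$ for $j>\dim W$. The *gap* between two subspaces is the norm of the difference of their orthogonal projections. Constants in $\lesssim$, $\asymp$ and $O$ are independent of $r$, which is always large.

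**Main Theorem.** *Put $e_r=\varepsilon(r)/r$, so that $e_r=O(r^{-d-1})$.*

**(a)** *For every fixed $j\ge1$,*
$$|\lambda_j|+e_r\asymp\sigma_j+e_r .$$
*In particular $|\lambda_j|\asymp r^{-d}$ for $j>\dim W$.*

*There is $\rho_0>0$ such that the following hold whenever $n=n(r)\ge1$ and $\rho:=(\sigma_n+e_r)/\sigma_{n+1}\le\rho_0$. Let $U_r$ be spanned by the first $n$ eigenvectors of $\mathcal P_r$, and $V_r\subset W$ by the first $n$ singular vectors of $q_r$.*

**(b)** *The gap between $U_r$ and $V_r$ in $L^2(M(r))$ is $O(\rho)$.*

**(c)** *Arrange $\lambda_1,\dots,\lambda_n$, and the eigenvalues of $b_r|_{V_r}$, in increasing order. Then corresponding terms $\lambda$ and $\lambda'$ satisfy*
$$\lambda=(1+O(\rho))\,\lambda'+O(e_r).$$

Thus (c) gives the sign and leading term of every eigenvalue in the cluster that is much larger than $e_r$, even when these eigenvalues lie on different scales.

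For Dirac operators of product form, the identification of the small eigenspace is the theorem of Cappell, Lee and Miller [CLM]; see also [Yo]. Nicolaescu [Ni] extended it to exponentially decaying perturbations and windows $Ce^{-\delta r}\le c(r)=o(1/r)$. He remarked, without proof, that decay like $t^{-p}$ with $p>2$ also suffices. For product or exponentially convergent Dirac operators, the eigenvalues of size $1/r$ are described by scattering data [HMM, PW]. About those we assert only their order of magnitude.

For general elliptic operators, the case $\mathcal H=0$ is treated in [KS]. The closest work is that of Langlais [La], who reduces the problem to a finite dimensional matching system. His main theorem assumes exponential convergence and a single real root. It bounds the inverse, modulo a substitute kernel and cokernel, by an unspecified power of $r$, and he finds the optimal power for the Hodge Laplacian. We take the idea of matching in $\mathcal H$ from these papers. Our result needs neither of his two assumptions and is two-sided. It concerns $L^2$ only, whereas [La] treats all $W^{l,p}$.

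Section 1 collects the analysis on the ends, including a **Key Estimate** whose proof is in the Appendix. Section 2 proves the Main Theorem. Section 3 applies it to integrable and Coulomb perturbations of Dirac operators. Section 4 shows that in the Dirac case the constant $1/2$, the integrability condition, the window and the error $e_r$ are all optimal. We do not claim that $\kappa$ is optimal for other operators, or that (B) is necessary.

## 1. Elliptic equations on manifolds with cylindrical ends

Unmarked norms are $L^2$ norms. An interval $I$ stands for $I\times N$, and $C_j=[j,j+1]$. A weight inside an $H^m$ norm multiplies every derivative. We discuss $M_1(\infty)$, with $t=0$ on its compact part; the other half is symmetric.

Fix $\delta<\beta<\beta'<\gamma$ and put $\alpha=\beta-\delta$. The coefficients of $B_1$ on the end, and of $\mathcal P_r-P_0$ on the neck, are
$$O(\varepsilon(r)e^{\delta|s|})\text{ everywhere},\qquad O(r^{-d})\text{ for }|s|\le 4r/5. \tag{1.1}$$
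Also $e^{-\beta r}\lesssim e_r$. Far along the end the coefficients are uniformly close to those of $P_0$, so the interior elliptic estimates for $P_i$ and $\mathcal P_r$ hold with uniform constants.

We use two standard facts ([LM], [NP, Ch. 3]).

* For $0<a<\gamma$, the map $P_0:e^{\pm as}H^m\to e^{\pm as}L^2$ is an isomorphism. Its inverse $G_\pm$ does not depend on $a$.
* For compactly supported $f$, the section $Gf:=G_+f-G_-f$ lies in $\mathcal H$.

Since $G_+^*=G_-$, the operator $G$ is formally skew-adjoint. Hence $Gf=0$ when $f\perp\mathcal H$. For $f$ supported in $C_k$, the isomorphism gives the second bound below, and $G_+f=Gf+G_-f$ gives the first:
$$\|G_+f\|_{H^m(C_j)}\lesssim\begin{cases}(1+j-k)^{d-1}\|f\|,&j\ge k,\\ e^{-\beta'(k-j)}\|f\|,&j<k.\end{cases}\tag{1.2}$$
The mirror image holds for $G_-$. In particular $G_\pm:L^2([-r,r])\to H^m([-r,r])$ has norm $O(r^d)$.

Write $h\in\mathcal H$ as $\sum e^{i\xi_js}p_j(s/r)$, with the $p_j$ in a fixed finite dimensional space. By the Riemann–Lebesgue lemma, $\|h\|^2_{L^2(I)}\asymp r\sum|p_j|^2$ for $I=[-r,r]$ and for $I=[-r/4,-1]$. Therefore
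$$\|h\|_r\lesssim\|h\|_{L^2([-r/4,-1])},\qquad \|h\|_{H^m(C_j)}\lesssim r^{-1/2}(1+|j|/r)^{d-1}\|h\|_r. \tag{1.3}$$

**Lemma 1.1.** *The form $\omega$ is nondegenerate on $\mathcal H$, and $Tu=-G[P_0,\chi]u$. If $0<a<\gamma$ and $u\in e^{a|s|}H^m(\mathbb R\times N)$, then*
$$u=Tu+G_-(\chi P_0u)+G_+((1-\chi)P_0u),\tag{1.4}$$
$$\|e^{-a|s|}(u-Tu)\|_{H^m}\lesssim\|e^{-a|s|}P_0u\|.\tag{1.5}$$
*Moreover, for any sections $u,u'$ near $s=0$,*
$$\omega(u,u')=\omega(Tu,Tu')+\omega(u-Tu,u'-Tu').\tag{1.6}$$

**Proof.** Define $T$ for the moment by the stated formula. Adding $\chi u=G_-P_0(\chi u)$ and $(1-\chi)u=G_+P_0((1-\chi)u)$ gives (1.4), and (1.5) follows from the two isomorphisms. In particular $Th=h$ on $\mathcal H$.

If $\omega(h,\cdot)$ vanishes on $\mathcal H$, then $[P_0,\chi]h\perp\mathcal H$, so $h=Th=0$. Since $G$ and $[P_0,\chi]$ are skew-adjoint, $\omega(Tu,g)=\omega(u,Tg)=\omega(u,g)$ for $g\in\mathcal H$. Thus $T$ is the trace, and (1.6) follows. $\square$

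The next lemma spreads a localized error along the neck.

**Lemma 1.2.** *For $F\in L^2$ supported in $|s|\le2$, put $|F|=\sup_{g\in\mathcal H\setminus0}|\langle F,g\rangle|/\|g\|_r$. There is $y$, linear in $F$ and supported in $|s|\le4r/5$, such that*
$$\|y\|_{H^m}+r^d\|\mathcal P_ry-F\|\lesssim r^d|F|+\|F\|.$$
*Also,*
$$\|h\|_r\lesssim r^d|h|_r^*\qquad(h\in\mathcal H).\tag{1.7}$$

**Proof.** Let $F_0$ be the orthogonal projection of $F$ onto $\mathcal H$ in $L^2([-r/2,r/2])$, extended by zero. Then $\|F_0\|\lesssim|F|$ by (1.3), and $GF=GF_0$. Hence $\|GF\|_r\lesssim r^d|F|$. Taking $F=[P_0,\chi]h$ gives (1.7).

Put $y'=G_+(F-F_0)=G_-(F-F_0)$, so that $P_0y'=F-F_0$. Apply (1.2) to the first expression for $s\le0$, and its mirror image to the second for $s\ge0$. This gives $\|y'\|_{H^m}\lesssim r^d|F|+\|F\|$. It also shows that $y'$ is exponentially small, relative to this bound, for $|s|\ge3r/4$. Cut $y'$ off there and use (1.1). $\square$

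Let $Z^0\subset K_1$ be the space of solutions in $e^{-\beta t}H^m$.

**Lemma 1.3.** *The map $P_1:e^{\beta t}H^m\to e^{\beta t}L^2$ is Fredholm, with kernel $K_1$ and range complementary to $Z^0$. If $u\in e^{\beta t}H^m$ and $P_1u\in K_1$, then $u$ is tempered. Every $f\in e^{\beta t}L^2$ can be written, linearly in $f$, as*
$$f=P_1y+z,\qquad z\in Z^0,\qquad \|e^{-\beta s}y\|_{H^m}+e^{\beta r}\|z\|\lesssim\|e^{-\beta s}f\|.\tag{1.8}$$

**Proof.** This is standard; compare [Ka]. Far along the end, $B_1$ is a small perturbation of the isomorphism $P_0$ for both weights $e^{\pm\beta t}$. So for both weights the norm of $u$ is bounded by that of $P_1u$ plus an $L^2$ norm over a compact set. Hence the kernels are finite dimensional and the ranges are closed. By duality, the range in $e^{\beta t}L^2$ is the annihilator of $Z^0$. Now (1.8) follows from $e^{-\beta s}=e^{\beta r}e^{-\beta t}$.

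Let $\theta$ be a cut-off to the far end, and let $B'$ be the restriction of $B_1$ to its support. Then $\theta u=G_+(1+B'G_+)^{-1}P_1(\theta u)$. For a given $a\in(0,\beta)$, if $\theta$ is supported far enough out, the Neumann series converges for both weights $e^{\beta t}$ and $e^{at}$. This proves the assertions about temperedness. $\square$

In particular $W$ is finite dimensional. The next two statements are proved in the Appendix.

**Lemma 1.4.** *Let either $u\in H^m(M(r))$ and $P=\mathcal P_r$, with unmarked norms taken over $M(r)$; or $u\in W_1$ and $P=P_1$, with unmarked norms taken over $M_1(r)$. Put $\|u\|_{\rm gr}=\|u\|+r^d\|Pu\|$. Then*
$$\|Tu\|_r+r^{1/2}\|e^{-\alpha|s|}u\|_{H^m}\lesssim\|u\|_{\rm gr},\tag{1.9}$$
$$\|u-Tu\|_{H^m(|s|\le2)}\lesssim\|Pu\|+r^{1/2}e_r\|u\|.\tag{1.10}$$
*The weighted norm in (1.9) is taken over the whole neck in the first case, and over the whole end in the second.*

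On $M_1(\infty)$ put $w=\min(1,e^{-\beta s})$.

**Proposition 1.5 (Key Estimate).** *To each $u\in e^{\beta t}H^m$ one can assign, linearly, an element $k\in W_1$ such that*
$$r^{-d}\|u-k\|_{H^m(M_1(r+2))}+\|wP_1k\|+|T(u-k)|_r^*\lesssim\|wP_1u\|.$$

## 2. Proof of the Main Theorem

We write $\mathcal P,q,b,\Delta,e$ without the subscript $r$. Since $r^de\to0$, we have $e\|u\|_{\rm gr}\lesssim\|Pu\|+e\|u\|$. For $v\in W$ put $\|v\|_{\rm gr}=\|k_1\|_{\rm gr}+\|k_2\|_{\rm gr}$.

**Step 1. The splitting map.** We construct a linear map $S:H^m(M(r))\to W$ with
$$q(S\psi)+r^{-d}\|S\psi-\psi\|\lesssim\mu:=\|\mathcal P\psi\|+e\|\psi\|.\tag{2.1}$$

Let $\zeta$ be a cut-off equal to $1$ for $s\le r-1$ and to $0$ for $s\ge r$. Regard $u=\zeta\psi$ as a section over $M_1(\infty)$. Then $P_1u=\zeta\mathcal P\psi+f$, where
$$f=\zeta(P_1-\mathcal P)\psi+[P_1,\zeta]\psi$$
is supported in $s\ge-2$. By (1.1) and (1.9),
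$$\|e^{-\beta s}f\|\lesssim\varepsilon(r)\|e^{-\alpha|s|}\psi\|_{H^m}+e^{-\beta r}\|\psi\|_{H^m}\lesssim r^{1/2}\mu .$$

Write $f=P_1y+z$ as in (1.8). Then $\|wP_1(u-y)\|\lesssim\mu$ and $\|y\|_{H^m(M_1(r+2))}\lesssim r^{1/2}\mu$. The second bound and (1.3) give $|Ty|_r^*\lesssim\mu$. Apply the Key Estimate to $u-y$, and argue in the same way on the other half. We obtain $k_i\in W_i$ with
$$r^{-d}\|\psi-k_i\|_{M_i(r+2)}+\|P_ik_i\|_{M_i(r)}+|T\psi-Tk_i|^*_r\lesssim\mu .\tag{2.2}$$
Thus $S\psi=(k_1,k_2)$ satisfies (2.1).

**Step 2. The gluing map.** We construct a linear map $\Psi:W\to H^m(M(r))$ with
$$\|\mathcal P\Psi v\|+r^{-d}\|\Psi v-v\|\lesssim\mu:=q(v)+e\|v\|.\tag{2.3}$$

Put $\hat v=\chi k_1+(1-\chi)k_2$. Then
$$\mathcal P\hat v=\chi P_1k_1+(1-\chi)P_2k_2+[P_0,\chi](k_1-k_2)+R.\tag{2.4}$$
The remainder $R$ is supported in $|s|\le2$, and by (1.9)
$$\|R\|\lesssim r^{1/2}e\|v\|_{\rm gr}\lesssim r^{1/2}\mu.\tag{2.5}$$
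The first two terms of (2.4) have norm $O(q(v))$, by (1.9) applied to $P_ik_i\in K_i$.

By (1.3), (1.7) and (1.10), $\|k_1-k_2\|_{H^m(|s|\le2)}\lesssim r^d\mu$. Hence $\|\hat v-v\|\lesssim r^d\mu$, and $F=[P_0,\chi](k_1-k_2)+R$ satisfies
$$\|F\|\lesssim r^d\mu,\qquad |F|\lesssim|\Delta v|^*_r+r^{-1/2}\|R\|\lesssim\mu .$$
With $y$ from Lemma 1.2, the section $\Psi v=\hat v-y$ satisfies (2.3).

**Step 3. Proof of (a) and (b).** We first show that $|\lambda_j|\lesssim r^{-d}$ for fixed $j$. Choose $h=e^{i\xi s}\sum_{l<d}p_ls^l/l!$ in $\mathcal H$ with $p_{d-1}\ne0$. For a function $\phi(s)$ put
$$u_\phi=e^{i\xi s}\sum_{l<d}\phi^{(d-1-l)}p_l .$$
The map $\phi\mapsto e^{-i\xi s}P_0u_\phi$ is a differential operator with constant coefficients which annihilates $s^{d-1}$. It therefore involves only derivatives of order at least $d$.

Take $j$ disjoint translates of a fixed bump function, dilated to length $r/j$ and placed in $|s|\le r/2$. For each of them $\|u_\phi\|\asymp\|u_\phi\|_{H^m}\asymp r^{1/2}$ and $\|P_0u_\phi\|\lesssim r^{1/2-d}$. By (1.1) and the min–max principle, $|\lambda_j|\lesssim r^{-d}$.

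Fix a small $c_0>0$. If $\sigma_j\le c_0r^{-d}$, then (2.3) gives $\|\Psi v\|\ge\|v\|/2$ on the span of the first $j$ singular vectors. So $|\lambda_j|\lesssim\sigma_j+e$ by min–max. If $\sigma_j>c_0r^{-d}$, the same bound follows from the previous paragraph.

If $|\lambda_j|\le c_0r^{-d}$, then (2.1) gives $\|S\psi\|\ge\|\psi\|/2$ on the span of the first $j$ eigenvectors. So $j\le\dim W$ and $\sigma_j\lesssim|\lambda_j|+e$. If $|\lambda_j|>c_0r^{-d}$, this bound is trivial. This proves (a).

Now suppose $\rho\le\rho_0$ with $\rho_0$ small, and put $\Lambda=\sigma_{n+1}\le r^{-d}$. Then $n\le\dim W$, and (a) gives $|\lambda_n|\lesssim\rho\Lambda$ and $|\lambda_{n+1}|\gtrsim\Lambda$. For $v\in V_r$, (2.3) gives
$$\mathrm{dist}(v,U_r)\le\|v-\Psi v\|+\frac{\|\mathcal P\Psi v\|}{|\lambda_{n+1}|}\lesssim\rho\|v\|.$$
The two spaces have the same dimension, so (b) follows.

**Step 4. Proof of (c).** Let $\psi\in U_r$ and $\mu=\|\mathcal P\psi\|+e\|\psi\|\lesssim\rho\Lambda\|\psi\|$. Decompose $S\psi=v+v'$, with $v=(k_1,k_2)\in V_r$ and $v'\perp V_r$. This decomposition is also orthogonal for $q^2$. Hence $q(v)+q(v')\lesssim\mu$ and $\|v'\|_{\rm gr}\lesssim\mu/\Lambda$. Using (2.2), (1.7), and (1.9) for $v'$, we get
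$$\sum_i\|\psi-k_i\|_{M_i(r+2)}+\|T\psi-Tk_2\|_r\lesssim\mu/\Lambda .\tag{2.6}$$
In particular $\|v\|=(1+O(\rho))\|\psi\|$, so $\psi\mapsto v$ is an isomorphism $U_r\to V_r$. Both $\|v\|_{\rm gr}$ and $\|\psi\|_{\rm gr}$ are $O(\|\psi\|)$.

Write $\equiv$ for equality up to $O(\mu^2/\Lambda+e\|\psi\|^2)$. By (2.6) and self-adjointness,
$$\langle\psi,\mathcal P\psi\rangle\equiv\langle\hat v,\mathcal P\psi\rangle=\langle\mathcal P\hat v,\psi\rangle .$$
We insert (2.4) and treat its terms in turn.

* By (2.5) and (1.9), $\langle R,\psi\rangle\equiv0$.
* By (2.6), $\psi$ may be replaced by $k_1$ and $k_2$ respectively in the first two terms.
* By (1.6) and (1.10), $\omega(k_1-k_2,\psi)=\omega(\Delta v,T\psi)+O(\mu^2+re^2\|\psi\|^2)$. By (2.6) this is $\equiv\omega(\Delta v,Tk_2)$.

Since $\mathrm{Re}\,\omega(Tk_2,Tk_2)=0$, taking real parts gives $\langle\mathcal P\psi,\psi\rangle\equiv b(v)$. Now $\|\mathcal P\psi\|^2\le|\lambda_n|\langle|\mathcal P|\psi,\psi\rangle$ and $e\le\Lambda$. Therefore
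$$|b(v)-\langle\mathcal P\psi,\psi\rangle|\le C\rho\langle|\mathcal P|\psi,\psi\rangle+Ce\|\psi\|^2 .$$

We finish with a standard argument from relative perturbation theory [VS]. The functions $x\mapsto x\pm C\rho|x|$ are increasing. By min–max, the ordered eigenvalues of the form $\psi\mapsto b(v)$ on $U_r$ lie within $C\rho|\lambda|+Ce$ of the ordered eigenvalues $\lambda$ of $\mathcal P|_{U_r}$. Replacing $\|\psi\|$ by $\|v\|$ multiplies each of them by $1+O(\rho)$. This proves (c). $\square$

**Remark 2.1.** If all the operators are odd for a $\mathbb Z_2$-grading, then $q_r$ is invariant under the grading. So $U_r$ and $V_r$ are graded, and (b) holds in each degree. An elliptic operator $P$ which is not self-adjoint is covered by passing to $\begin{pmatrix}0&P^*\\P&0\end{pmatrix}$.

## 3. Applications

Consider the Dirac case, and let $\Pi$ be the orthogonal projection onto $\ker D$. If $\varepsilon$ is integrable, then $t\varepsilon(t)\to0$ by monotonicity, so (A) holds. Put $I(r)=\int_r^\infty\varepsilon$, and note that $I(r)\ge\varepsilon(r)/\delta$.

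**Corollary 3.1.** *Suppose $\varepsilon$ is integrable. Then each $k\in K_i$ has a limit $T_\infty k\in\ker D$ along the end. Let*
$$\Delta_\infty(k_1,k_2)=T_\infty k_1-T_\infty k_2,\qquad\mathcal K_\infty=\ker\Delta_\infty .$$
*There are $C_1,c_1>0$ with the following property. Whenever*
$$C_1I(r)/r\le c(r)\le c_1/r,$$
*the span $\tilde{\mathcal K}_r$ of the eigenvectors with $|\lambda|\le c(r)$ has dimension $\dim\mathcal K_\infty$, and its gap from $\mathcal K_\infty$ in $L^2(M(r))$ is $O(I(r))$.*

In the terminology of [Ni], with the norm of $L^2(M(r))$, the sequence
$$0\to\tilde{\mathcal K}_r\xrightarrow{S}K_1\oplus K_2\xrightarrow{\Delta_\infty}\mathcal H$$
is asymptotically exact. Taking $\varepsilon$ exponential covers all the windows allowed there. The extended $L^2$ norm of [Ni] is unavailable in general, since $k-T_\infty k$ need not be square integrable.

**Proof.** Let $k\in K_1$. Write $T_tk$ for its trace at neck length $t$, and put $F(t)=t^{-1/2}\|k\|_{M_1(t)}$. Lemma 1.4 gives
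$$\|k\|_{[t-2,t+2]}\lesssim F(t),\qquad\|k-T_tk\|_{[t-2,t+2]}\lesssim\varepsilon(t)F(t).$$
Since $(\Pi k)'=-\Pi J^{-1}B_1k$, the variation of $\Pi k$ on $[t-2,t+2]$ is $O(\varepsilon(t)F(t))$.

Let $F^*$ be the supremum of $F$ on $[r,R]$. For $t\in[r,R]$ we obtain
$$|T_tk-T_rk|\lesssim I(r)F^*,\qquad \|k\|_{[t,t+1]}\lesssim F(r)+I(r)F^* .$$
Summing squares gives $F^*\lesssim F(r)+I(r)F^*$. For large $r$ this yields $F^*\lesssim F(r)$, uniformly in $R$. So $F$ is bounded, the limit exists, and $|T_rk-T_\infty k|\lesssim I(r)F(r)$. Consequently
$$q_r(v)=(2r)^{-1/2}|\Delta_\infty v|+O(I(r)\|v\|/r).$$

Put $n=\dim\mathcal K_\infty$. The last formula gives $q_r(v)\lesssim I(r)\|v\|/r$ on $\mathcal K_\infty$, so $\sigma_n\lesssim I(r)/r$ if $n\ge1$.

Fix a complement of $\mathcal K_\infty$ in $W$, independent of $r$. On it $\|y\|\lesssim r^{1/2}|\Delta_\infty y|$, because $F$ is bounded. If $v\perp\mathcal K_\infty$ and $y$ is its component in this complement, then $\|v\|\le\|y\|\lesssim r^{1/2}|\Delta_\infty v|$. Hence $\sigma_{n+1}\asymp1/r$.

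Finally, $\mathrm{dist}(v,V_r)\le q_r(v)/\sigma_{n+1}\lesssim I(r)\|v\|$ for $v\in\mathcal K_\infty$, and $e_r\lesssim I(r)/r$. Apply (a) and (b). $\square$

**Proposition 3.2.** *In the Dirac case, suppose $B_i=|t|^{-1}B_i^0+o(|t|^{-1})$ with $B_i^0$ independent of $t$. Then (B) holds for all but finitely many $\nu\in[0,1]$. Thus the Main Theorem applies however large $B_i^0$ is.*

**Proof.** Take $i=1$ and put $A=\Pi J^{-1}B_1^0\Pi$, acting on $\ker D$. Choose $\nu$ so that $A+\frac12-\nu$ has no purely imaginary eigenvalue. Let $u$ be compactly supported in $t>t_0$, and write $u=u_0+u^\perp$ with $u_0=\Pi u$.

Substituting $u_0=t^{1/2-\nu}\phi(\log t)$ and applying the Fourier transform gives
$$\|t^{\nu-1}u_0\|\lesssim\|t^\nu(u_0'+t^{-1}Au_0)\|\lesssim\|t^\nu P_1u\|+\|t^{\nu-1}u^\perp\|+o(1)\|t^{\nu-1}u\|,$$
where $o(1)\to0$ as $t_0\to\infty$. The spectral gap of $D$ gives, for large $t_0$,
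$$t_0\|t^{\nu-1}u^\perp\|\le\|t^\nu u^\perp\|\lesssim\|t^\nu P_0u\|\lesssim\|t^\nu P_1u\|+\|t^{\nu-1}u\|.$$
Combine the two estimates and take $t_0$ large. $\square$

For a general operator, the theorem determines the optimal $L^2$ bound for the inverse. In the situation of (b), the inverse of $\mathcal P_r$ on $U_r^\perp$ has norm $\asymp1/\sigma_{n+1}$, whatever the number of real roots.

The theorem also applies near any energy $E$, by passing to $P_i-E$. For a Dirac operator one then has $d=2$ if $E$ is a nonzero eigenvalue of $D$, and $d=1$ otherwise.

## 4. Sharpness

Consider the super-symmetric Dirac case, with a chirality operator $C$ that commutes with $D$ and anticommutes with $J$. For a real function $a(t)$, the perturbation $aJC$ is self-adjoint and odd, and it satisfies the algebraic hypothesis of [Ni]. Choose a unit vector $h\in\ker D$ with $Ch=h$. Then
$$(P_0+aJC)(\phi h)=J(\phi'+a\phi)h .$$

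**Theorem 4.1.** *For any such data there is a smooth $a$ with $|a(t)|\le1/(2t)$ such that, for $B_1=aJC$ and $B_2=0$,*
$$r_n|\lambda_n(r_n)|\to0$$
*along some sequence $r_n\to\infty$.*

Thus the number of eigenvalues of size $o(1/r)$ is unbounded, and no fixed finite dimensional space can describe them.

**Proof.** Let $Q>2$ and $\tau=e^{Q^2}$. Put $a=-1/(2t)$ on $[1,\tau]$ and $a=1/(2t)$ on $(\tau,Q\tau]$. The function $u=\min(t^{1/2},\tau t^{-1/2})$ solves $u'+au=0$.

Let $g=Q^{-2}\log t$ on $[1,\tau]$, let $g=1$ on $[\tau,Q\tau/2]$, and let $g$ then decrease linearly to $0$ at $Q\tau$. The function $\phi=gu$ vanishes at both endpoints, and
$$\|\phi'+a\phi\|^2=\|g'u\|^2=Q^{-2}(1+4\log2),\qquad\|\phi\|^2\ge\tau^2\log(Q/2).$$
Hence $Q\tau\|\phi'+a\phi\|/\|\phi\|\to0$ as $Q\to\infty$.

This ratio and the bound $|a|\le1/(2t)$ are invariant under dilations. We may also approximate $a$ in $L^2$ by a smooth compactly supported function obeying the same bound. So for every $\eta>0$ there is $L(\eta)$ such that every interval $[t_1,t_2]$ with $t_2=L(\eta)t_1$ carries such an $a$ and a nonzero $\phi\in H_0^1$ with
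$$t_2\|\phi'+a\phi\|\le\eta\|\phi\| .$$

Given $n$, define $L_n,L_{n-1},\dots,L_1$ in that order by
$$L_j=L\big((nL_{j+1}\cdots L_n)^{-1}\big).$$
Place $n$ consecutive intervals with ratios $L_1,\dots,L_n$, and call the final endpoint $r_n-2$. Each of the $n$ resulting functions satisfies
$$\|\phi'+a\phi\|\le\frac{\|\phi\|}{n(r_n-2)} .$$
Their supports have disjoint interiors, so $|\lambda_n(r_n)|\le1/(n(r_n-2))$ by min–max. Carry out this construction for $n=1,2,\dots$ on successive portions of the end. $\square$

The remaining claims are seen in one example. Let $Y$ carry super-symmetric Dirac data with $\ker D\neq0$, and let $M_i(\infty)=\mathbb R\times Y$, so that $N=Y\sqcup Y$. Then $M(r)$ is the product of $Y$ with a circle of length $\asymp r$, and we take
$$\mathcal P_r=J(\partial_x-D+a_r(x)C).$$
Let $\bar a$ be the mean of $a_r$, and let $\varphi'=a_r-\bar a$. Then
$$\mathcal P_r=e^{\varphi C}\bar{\mathcal P}e^{\varphi C},\qquad\bar{\mathcal P}=J(\partial_x-D+\bar aC),\qquad\bar{\mathcal P}^2=-\partial_x^2+(D-\bar aC)^2 .$$
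If $\varphi$ is bounded uniformly in $r$, then $\bar a\to0$, and so
$$|\lambda_1|\asymp r^{-1}\Big|\oint a_r\Big|.\tag{4.1}$$
In the first two examples below, $a_r=\chi a$ for a function $a$ supported on one end of $M_1(\infty)$.

1. **Integrability is necessary in Corollary 3.1.** If $\int\varepsilon=\infty$, choose $|a|\le\varepsilon$ so that $\int_0^ta$ stays in $[0,1]$ and takes each of the values $0$ and $1$ on arbitrarily distant intervals of length $4$. By (4.1), $\mathcal P_r$ has a kernel for one unbounded set of $r$, while $|\lambda_1|\asymp1/r$ for another. The number of small eigenvalues does not stabilize.

2. **The window in Corollary 3.1 is optimal up to constants.** If $\varepsilon$ is integrable, choose $a\asymp\varepsilon$ for large $t$, with $\int a=0$. Then $\mathcal K_\infty\ne0$, and (4.1) gives $|\lambda_1|\asymp I(r)/r$. This settles the lower end of the window. The upper end is always attained, since $|\lambda_{n+1}|\asymp1/r$.

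3. **The error $e_r$ cannot be reduced.** Take $B_i=0$, and let $a_r$ be a bump of height $\varepsilon(r)$ at the junction. Then $\sigma_1=0$, while $|\lambda_1|\asymp\varepsilon(r)/r$.

## Appendix. Proofs of the technical estimates

**Proof of Lemma 1.4.** First let $P=P_0+B$ on $s\ge-r/2-1$, with $|B|\lesssim r^{-d}$, and let $e^{-\alpha s}u\in H^m$ there. Put $w_\alpha=\min(1,e^{-\alpha s})$ and
$$X=\|u\|_{H^m([-r/2-1,-1])}+r^d\|w_\alpha Pu\|,\qquad Y=\|e^{-\alpha|s|}u\|_{H^m}.$$
We claim that
$$\|Tu\|_r+r^{1/2}Y\lesssim X.\tag{A.1}$$

Let $\zeta$ rise from $0$ to $1$ on $[-r/2-1,-r/2]$. Then $P_0(\zeta u)=f_1+f_2$, with $f_1=\zeta(Pu-Bu)$ and $f_2=[P_0,\zeta]u$. These satisfy
$$\|w_\alpha f_1\|\lesssim r^{-d}(X+Y),\qquad\|f_2\|\lesssim X .$$
Apply (1.4) to $\zeta u$ on $[-r/4,-1]$. By the mirror image of (1.2), the terms $G_-(\chi f_1)$ and $G_-f_2$ have norm $O(X+Y)$ there. So does $G_+((1-\chi)f_1)$, by the isomorphism with weight $e^{\alpha s}$. Hence $\|Tu\|_r\lesssim X+Y$ by (1.3).

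Now (1.5) and (1.3) give
$$Y\lesssim r^{-1/2}\|Tu\|_r+r^{-d}(X+Y)+e^{-\alpha r/2}X\lesssim r^{-1/2}(X+Y).$$
Absorbing $Y$ proves (A.1).

We apply (A.1) in three cases.

* For $z\in K_1$, elliptic estimates give $X\lesssim\|z\|_{M_1(r)}$. In particular $\|w_\alpha z\|\lesssim\|z\|_{M_1(r)}$.
* For $k\in W_1$, the previous bound with $z=P_1k$ gives $X\lesssim\|k\|_{\rm gr}$.
* For $\psi\in H^m(M(r))$, cut $\psi$ off on $[r/2,r/2+1]$, and continue $\mathcal P_r$ by $P_0$ beyond that collar. The commutator has exponentially small weight, so $X\lesssim\|\psi\|_{\rm gr}$.

In each case the omitted part of the end or neck has weight $O(e^{-\alpha r/2})$ and is controlled by elliptic estimates. This proves (1.9).

For (1.10), cut $u$ off in the outermost unit collars of the neck; if $u\in W_1$, do so only at $s=-r$. Apply (1.5) with $a=\beta$. By (1.1), and the bound on $w_\alpha P_1k$ above,
$$\|u-Tu\|_{H^m(|s|\le2)}\lesssim\|Pu\|+\varepsilon(r)\|e^{-\alpha|s|}u\|_{H^m}+e^{-\beta r}\|u\|_{\rm gr}.$$
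By (1.9) the right side is $O(\|Pu\|+r^{1/2}e_r\|u\|_{\rm gr})$. Since $r^{d+1/2}e_r\to0$, (1.10) follows. $\square$

**Proof of the Key Estimate.** Put $\mu=\|wP_1u\|$ and $\tau=1+t$, and set $\nu=0$ under (A). We first find $k\in W_1$, linear in $u$, such that
$$\|w\tau^{\nu-d}(u-k)\|_{H^m}\lesssim r^\nu\mu,\qquad\|wP_1k\|\lesssim\mu .\tag{A.2}$$

*Case (A).* Let $y\in e^{\beta t}H^m$ be supported in $t\ge t_0\ge1$, and index the unit cylinders by $t$. Put $a_l=w(l)\|P_0y\|_{C_l}$. We have $y=G_+P_0y$. The weight $w$ is nonincreasing, and its logarithmic derivative is at least $-\beta$. So (1.2) gives
$$j^{-d}w(j)\|y\|_{H^m(C_j)}\lesssim\frac1j\sum_{1\le l\le j}a_l+\sum_{l>j}e^{-(\beta'-\beta)(l-j)}a_l .$$
By the discrete Hardy inequality,
$$\|wt^{-d}y\|_{H^m}\le C_0\|wP_0y\|,\tag{A.3}$$
with $C_0$ independent of $r$. We set $\kappa=1/C_0$.

In the Dirac case we compute the constant directly. Put $f=P_0y$. Then $w(t)|\Pi y(t)|\le\int_{t_0}^tw|\Pi f|$, so Hardy's inequality gives
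$$\|wt^{-1}\Pi y\|\le2\|w\Pi f\| .$$
On an eigenspace of $D$ with eigenvalue $x\ne0$, the component $y_x$ satisfies
$$(wy_x)'-(x+w'/w)wy_x=w(J^{-1}f)_x .$$
Pairing with $wy_x$ and integrating gives $(\gamma-\beta)\|wy_x\|\le\|w(J^{-1}f)_x\|$. Summing orthogonal components, $\|wt^{-1}y\|\le2\|wP_0y\|$ once $t_0\ge1/(2(\gamma-\beta))$. So $\kappa=1/2$ suffices in this case.

In both cases, (A) gives $\|wB_1y\|\le c\|wP_0y\|$ for large $t_0$, with $c<1$ independent of $r$. Hence (A.3) holds with $P_1$ in place of $P_0$ and a larger constant.

By Lemma 1.3 there is $k\in K_1$, linear in $u$, with
$$\|e^{-\beta t}(u-k)\|_{H^m}\lesssim\|e^{-\beta t}P_1u\|\le\mu .$$
This controls $u-k$ on fixed compact sets. Applying the Hardy inequality for $P_1$ to a fixed cut-off of $u-k$ gives (A.2).

*Case (B).* Let $\mathcal X$ be the completion of $C_0^\infty(M_1(\infty))$ in the norm $\|\tau^{\nu-d}y\|_{H^m}+\|\tau^\nu P_1y\|$. By (B) and elliptic estimates, this norm is bounded by $\|\tau^\nu P_1y\|$ plus an $L^2$ norm over a compact set. By Rellich's theorem, $P_1:\mathcal X\to\tau^{-\nu}L^2$ therefore has closed range. The annihilator of the range consists of solutions in $\tau^\nu L^2$, so it lies in $Z_1$.

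Let $z\in Z_1$ be the orthogonal projection of $P_1u$ onto $Z_1$ in $L^2(M_1(r))$. By Lemma 1.4, $\|wz\|\lesssim\mu$. Write $P_1u-z=f_1+f_2$, with $f_1$ supported in $M_1(r)$ and $f_2$ outside it.

Then $f_1\perp Z_1$ and $\|\tau^\nu f_1\|\lesssim r^\nu\mu$. So $f_1=P_1y_1$, with $y_1$ linear in $f_1$ and $\|y_1\|_{\mathcal X}\lesssim r^\nu\mu$. By (1.8), $f_2=P_1y_2+z'$, with $z'\in Z^0$ and $\|wy_2\|_{H^m}+\|z'\|\lesssim\mu$.

Put $k=u-y_1-y_2$. Then $P_1k=z+z'\in Z_1$, so $k\in W_1$ by Lemma 1.3, and (A.2) holds.

*Conclusion.* Put $y=u-k$. Since $0\le\nu\le d$, (A.2) gives $\|y\|_{H^m(M_1(r+2))}\lesssim r^d\mu$. It remains to estimate the trace.

Let $\zeta$ vanish on the compact part and equal $1$ for $t\ge r/2$. For $g\in\mathcal H$ we have $\langle P_0(\chi\zeta y),g\rangle=0$, and therefore
$$\omega(y,g)=-\langle\chi P_0(\zeta y),g\rangle .$$
Hence
$$|Ty|_r^*\le\|\chi P_0(\zeta y)\|\le\|\chi P_1y\|+\|\chi\zeta B_1y\|+\|[P_0,\zeta]y\| .$$
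The first term is $O(\mu)$ by (A.2).

If $\nu=0$, let $\zeta$ rise on $[0,1]$. The other two terms are then $O(\|w\tau^{-d}y\|_{H^m})=O(\mu)$.

If $d=1$, let $\zeta$ rise on $[r/4,r/2]$, with derivatives $O(1/r)$. The other two terms are then $O(r^{-1}\|y\|_{H^m(M_1(r+2))})=O(\mu)$. $\square$
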